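\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[ ]{Commuting holonomies and \\ the Kashiwara-Vergne problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the leading obstruction for an element of the
Kashiwara-Vergne Lie algebra to satisfy the pentagon equation is
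invariant under the inner automorphisms of a free group. As an
application, the divergence is injective, in every depth, on trees with
freely independent labels.
\end{abstract}

\maketitle

\section{Introduction}
In 1978 Kashiwara-Vergne \cite{ka:ca} reduced Duflo's theorem
\cite{du:op} to two equations involving the Campbell-Hausdorff series.
For quadratic Lie algebras these were solved by Vergne \cite{ve:ce}, and
by Alekseev-Meinrenken \cite{al:po} with a Moser argument. The general
case followed in \cite{al:on}. Alekseev-Torossian \cite{al:ka} then
showed that each Drinfeld associator gives a solution, and conjectured
that essentially no others exist: the symmetry Lie algebra $\krv_2$ of
the problem should exceed the Grothendieck-Teichm\"uller Lie algebra
$\grt_1$ only by a central line.

The structure of $\grt_1$ is now known, by Brown \cite{br:mi} and OpenAI
\cite{op:de} (see also \cite{wi:de}). For $\krv_2$, Naef-Willwacher
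\cite{na:nu} have verified the conjecture up to weight $29$.
\v{S}evera-Willwacher \cite{se:eq} and Felder \cite{fe:in} interpret the
divergence as the first of a sequence of obstructions, indexed by the
loop order of graphs, and Kuno \cite{ku:em} relates it to a first order
truncation of the pentagon equation.

This note does not prove the conjecture of Alekseev-Torossian. We prove
a constraint, valid in all weights, on any counterexample. The failure
of the pentagon equation is measured by a Hamiltonian in three
variables, whose leading term is a distribution on $k\ge 2$ copies of a
formal group. We will see that this distribution solves a linearized
pentagon equation, and is unchanged if all $k$ arguments are conjugated
by any one of them. For finitely supported distributions on a free
group, such an invariance forces the arguments to commute. This leads to
a vanishing theorem in every depth.

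The action of $\operatorname{Aut}(F_k)$ on tensor powers of a Hopf
algebra was used for related purposes by Conant-Kassabov \cite{co:ho}
and Turchin-Willwacher \cite{tu:ho}. Our last step, composing two
symmetries of finite order, is a non-commutative version of the usual
proof of the parity theorem for double shuffle relations \cite{ih:de}.

\section{Hamiltonian formulation of the Kashiwara-Vergne problem}
\label{sec:form}
Let $\K$ be a field of characteristic zero, and $L$ the free Lie algebra
on {\em active} variables $x_1,\dots,x_n$ and {\em passive} variables
$z_1,\dots,z_m$. The Kashiwara-Vergne problem itself has $m=0$. All
spaces are completed with respect to the degree. We write $u\cdot a$ for
the adjoint action of an enveloping algebra, and $S$ for the antipode.

Let $\T_n$ be the space of {\em trees}, spanned by symmetric bilinear
symbols $\la a,b\ra$ with $a,b\in L$, subject to
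$\la [a,b],c\ra=\la a,[b,c]\ra$. These are the universal invariant
Hamiltonians on products of quadratic Lie algebras \cite{dr:on}. If $v$
is a new variable, the part of $H(\dots,x_i+v,\dots)$ linear in $v$ is
$\la v,\p_iH\ra$ for a unique $\p_iH\in L$. The Kirillov bracket in the
active variables is
\begin{equation}\label{eq:br}
\{H,H'\}=\sum_{i=1}^n\la x_i,[\p_iH,\p_iH']\ra .
\end{equation}
The map $H\mapsto(\p_1H,\dots,\p_nH,0,\dots,0)$ is a homomorphism into
the Lie algebra of tangential derivations of \cite{al:ka}. Writing
$a\in L$ as $\sum_i(\p^ia)x_i+\sum_j a_jz_j$ in the enveloping algebra,
one defines the cyclic word
$$\dv H=\sum_{i=1}^n\tr\big(x_i\,\p^i(\p_iH)\big).$$
On trees and on cyclic words there is a differential
\begin{align*}
(dH)(x_1,\dots,x_{n+1})={}&H(x_2,\dots,x_{n+1})
+\sum_{i=1}^n(-1)^iH(\dots,x_i+x_{i+1},\dots)\\
&+(-1)^{n+1}H(x_1,\dots,x_n).
\end{align*}
We use the following facts from \cite[Section 3]{al:ka}: each
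substitution occurring in $d$ preserves brackets, $\dv$ is a Lie algebra
cocycle, and $\dv\circ d=d\circ\dv$. For $m=0$ set
$$\krv_2=\{F\in\T_2:\ \dv F=d\,\tr f(x_1)\mbox{ for some series }f\}.$$
The weight of a tree is its degree minus one.

Let $U$ be the enveloping algebra of the passive variables, and
$\ft_n\subset\T_n$ the Lie subalgebra generated by
$$t_{ij}^u=\la x_i,u\cdot x_j\ra,\qquad i\ne j,\ u\in U.$$
For $m=0$ this is the Drinfeld-Kohno Lie algebra. The generators have
divergence zero, hence so does all of $\ft_n$. Also
$d\ft_n\subset\ft_{n+1}$. By \cite[Section 4]{al:ka}, each
$\varphi\in\grt_1$ determines $F_\varphi\in\krv_2$ with
$dF_\varphi=\varphi(t_{12},t_{23})$.
\vskip.2in

\noindent{\bf Conjecture (Alekseev-Torossian)} In weights $\ge3$, every
element of $\krv_2$ is of the form $F_\varphi$.
\vskip.1in

\begin{proposition}\label{prop:crit}
Let $m=0$, and let $F\in\T_2$ be homogeneous of weight $\ge3$. Then
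$F=F_\varphi$ for some $\varphi\in\grt_1$ if and only if $dF\in\ft_3$.
\end{proposition}
\begin{proof}
If $dF\in\ft_3$, write $dF=\varphi(t_{12},t_{23})$. Then $d^2F=0$ is the
pentagon equation, so $\varphi\in\grt_1$ by Furusho \cite{fu:pe}. The
tree $F'=F-F_\varphi$ satisfies $dF'=0$. The part of $dF'$ linear in
$x_1$ is $-\la x_1,(\p_1F')(x_2,x_3)\ra$, so $F'$ does not depend on its
first variable. A tree of weight $\geq 3$ in one variable is zero.
\end{proof}

Call a tree {\em normalized} if it vanishes whenever one of the active
variables is set to zero. This property is preserved by $d$, and it is
automatic in the situation of Proposition \ref{prop:crit}. Let
$F\in\T_n$ be normalized, and denote the variables of $dF$ by
$p,x_1,\dots,x_n$. By Lemma \ref{lem:braid} below, there is a unique
$\xi\in\ft_{n+1}$ such that
$$D=dF-\xi=O(p^2).$$
We call $D$ the {\em defect} of $F$. Thus the Conjecture says that
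elements of $\krv_2$ of weight $\ge3$ have zero defect.

Let $V$ be the enveloping algebra of the free Lie algebra on all $x_i$
and $z_j$. By Lazard elimination, the ideal generated by $p$ is the free
Lie algebra on the vector space $V\cdot p\cong V$. Hence a tree $H$ of
degree $k+1$ in $p$ determines a tensor
$$h=\p_pH\in\operatorname{Lie}_k(V\cdot p)\subset V^{\otimes k},$$
and $H=\frac1{k+1}\la p,\p_pH\ra$ is recovered from $h$. We think of $h$
as a distribution on tuples $(g_1,\dots,g_k)$ of group-like elements,
the {\em holonomies} of $H$. Since $V$ is cocommutative, any $k$-tuple
of words in the $g_i^{\pm1}$ defines an operator on $V^{\otimes k}$,
compatibly with substitution. The operators
\begin{equation}\label{eq:inner}
(g_1,\dots,g_k)\mapsto(wg_1w^{-1},\dots,wg_kw^{-1}),\qquad
w\mbox{ a word in }g_1,\dots,g_k,
\end{equation}
will be called {\em inner automorphisms}.

Finally, let $\fb$ be the Lie algebra generated by the trees
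$\tau_v=\la p,v\cdot q\ra$, $v\in V$, under the bracket $\{\cdot,\cdot\}_0$
in which only $p,q$ are active. We say that $H$ solves the {\em linearized
pentagon equation} if
\begin{equation}\label{eq:lin}
H(p+q)-H(p)-H(q)\in\fb .
\end{equation}

\begin{theorem}\label{th:main}
Let $F\in\T_n$ be normalized with $d(\dv F)=0$; for instance, let
$F\in\krv_2$ have weight $\ge3$. Suppose the defect of $F$ is non-zero,
and let $H$ be its part of lowest degree $k+1$ in $p$. Then $k\ge2$, the
tree $H$ solves \eqref{eq:lin}, and $h\in V^{\otimes k}$ is fixed by all
inner automorphisms.
\end{theorem}

For the second result take $n=1$, and let $\Pi$ be the free group
generated by $e^{z_1},\dots,e^{z_m}$. A {\em labelled tree of depth $r$}
is a tree multilinear in $g_0\cdot x,\dots,g_r\cdot x$, with
$g_i\in\Pi$. Its labels are {\em free} if
$g_0^{-1}g_1,\dots,g_0^{-1}g_r$ generate a free group of rank $r$. This
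does not depend on the numbering.

\begin{theorem}\label{th:free}
Let $F$ be a finite linear combination of trees of depth $r\ge2$ with
free labels. If $\dv F=0$, then $F=0$.
\end{theorem}

\section{Braid Hamiltonians}
We collect the properties of $\ft_n$ and $\fb$ that enter the proofs.

\subsection{Linear parts}
Single out one active variable $p$. If a tree $H$ vanishes for $p=0$,
write $H=\la p,\lambda_pH\ra+O(p^2)$. By \eqref{eq:br}, $\lambda_p$ is a
Lie algebra homomorphism. Let $\fp$ be the subalgebra generated by the
$\la p,u\cdot x_j\ra$, where $u\in U$ and $x_j$ runs over the other
active variables. Let $\fn$ be the ideal generated by these $x_j$ in the
free Lie algebra on all variables except $p$.

\begin{lemma}\label{lem:braid}
The map $\lambda_p:\,\fp\to\fn$ is an isomorphism, and
$\ft_{n+1}=\fp\oplus\ft_n$, where $\fp$ consists of the elements that
vanish for $p=0$.
\end{lemma}
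\begin{proof}
The generators of $\fp$ are mapped to the $u\cdot x_j$. As $u$ runs over
a basis of $U$, these generate $\fn$ freely. This proves the first
claim. For the second, it is enough to show that each $t_{ij}^u$
normalizes $\fp$. Its bracket with $\la p,u'\cdot x_l\ra$ vanishes
unless $l\in\{i,j\}$. In that case the bracket is linear in each of
$p,x_i,x_j$, and contains no other active variable. It is therefore a
combination of trees $\la p,[a,b]\ra=\{\la p,a\ra,\la p,b\ra\}$ with
$a\in U\cdot x_i$ and $b\in U\cdot x_j$.
\end{proof}

If $F$ is normalized, then $dF$ vanishes for $p=0$ and
$\lambda_p(dF)\in\fn$. So $\xi=(\lambda_p|_\fp)^{-1}\lambda_p(dF)$ is
the element used in Section \ref{sec:form}. Setting $x_j=0$ is a
homomorphism that commutes with $\lambda_p$ and preserves $\fp$. Hence
$\xi$ and $D$ are again normalized.

\subsection{Leading terms}
Now single out two active variables $p,q$. In this subsection, `order'
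refers to the total degree in $p$ and $q$.

\begin{lemma}\label{lem:lead}
Suppose $\eta\in\ft_{n+2}$ has order at least $k+1\ge2$. Then its part
of degree $k+1$ lies in $\fb$.
\end{lemma}
\begin{proof}
The element $\eta|_{p=0}\in\ft_{n+1}$ is $O(q^2)$, hence zero by Lemma
\ref{lem:braid}. So $\eta\in\fp$, and $\lambda_p\eta=O(q^k)$. The ideal
generated by $q$ is free on $V\cdot q$. Thus $\lambda_p\eta=Z(v\cdot q)$
for a Lie series $Z=Z_k+Z_{k+1}+\cdots$ in these generators. It follows
that $\eta=Z(\theta_v)$, where $\theta_v\in\fp$ is defined by
$\lambda_p\theta_v=v\cdot q$.

The tree $\theta_v$ is a combination of brackets in which exactly one
generator involves $q$. It is therefore linear in $q$, and
$\theta_v=\tau_v+O(p^2)$. In \eqref{eq:br}, the summands for $p$ and $q$
lower the sum of the degrees by one, while the other summands preserve
it. Hence $Z_l(\theta_v)$ has order at least $l+1$, and its part of
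degree $l+1$ is $Z_l(\tau_v)$, computed with $\{\cdot,\cdot\}_0$.
\end{proof}

\subsection{Two symmetries}
Define operators on $V^{\otimes k}$ by
\begin{align*}
\iota(g_1,\dots,g_k)&=(g_1^{-1},\dots,g_k^{-1}),\\
\rho(g_1,\dots,g_k)&=(g_1^{-1}g_2,\dots,g_1^{-1}g_k,\,g_1^{-1}).
\end{align*}
They have orders dividing $2$ and $k+1$, respectively.

\begin{lemma}\label{lem:rho}
For any tree $H$ of degree $k+1$ in $p$, one has $\rho h=h$.
\end{lemma}
\begin{proof}
Put $W=V\cdot p$. Since $H=\frac1{k+1}\la p,\p_pH\ra$, we may write $H$
as the image of $\tilde H=\sum\la a,b\ra$, with $a,b$ in the free Lie
algebra on $W$. Let $N\in W^{\otimes(k+1)}\cong V^{\otimes(k+1)}$ be the
sum of all cyclic rotations of $\sum ab$. By invariance of the trace,
$N=\sum_w w\otimes\p_w\tilde H$ for a basis $w$ of $W$. Differentiate
$H$ with respect to $p$, using $\la v\cdot a,b\ra=\la a,S(v)\cdot b\ra$.
This gives $h=\pi N$, where
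$$\pi(g_0,\dots,g_k)=(g_0^{-1}g_1,\dots,g_0^{-1}g_k).$$
Now $\rho\,\pi(g_0,\dots,g_k)=\pi(g_1,\dots,g_k,g_0)$, and $N$ is
cyclically invariant.
\end{proof}

\begin{lemma}\label{lem:iota}
If $H$ has degree $k+1\ge2$ in $p$ and solves \eqref{eq:lin}, then
$\iota h=h$.
\end{lemma}
\begin{proof}
Write $H(p+q)-H(p)-H(q)=Z(\tau_v)$ for a Lie polynomial $Z$ of degree
$k$. Apply the homomorphism $\lambda_p$. Since
$\lambda_p\tau_v=v\cdot q$, we obtain $(\p_pH)(q)=Z(v\cdot q)$. That is,
$h$ is the tensor $Z$. On the other hand
$\tau_v=\la q,S(v)\cdot p\ra$, so applying $\lambda_q$ gives
$(\p_pH)(p)=Z(S(v)\cdot p)$. Hence $h=S^{\otimes k}h$.
\end{proof}

If the $g_i$ commute, then so do $\iota$ and $\rho$. In general their
commutator is an inner automorphism, and this is the source of the
rigidity.

\begin{proposition}\label{prop:inner}
If $H$ has degree $k+1\ge2$ in $p$ and solves \eqref{eq:lin}, then $h$
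is fixed by all inner automorphisms.
\end{proposition}
\begin{proof}
One computes
$$\iota\rho\iota(g_1,\dots,g_k)
=(g_2g_1^{-1},\dots,g_kg_1^{-1},\,g_1^{-1})
=g_1\,\rho(g_1,\dots,g_k)\,g_1^{-1}.$$
The last entry of $\rho(g)$ is $g_1^{-1}$. Hence
$C=\iota\rho\iota\rho^{-1}$ is the inner automorphism \eqref{eq:inner}
with $w=g_k^{-1}$. By Lemmas \ref{lem:rho} and \ref{lem:iota}, it fixes
$h$, and so does $\rho^{-j}C\rho^j$.

Since $\rho$ commutes with simultaneous conjugation,
$\rho^{-j}C\rho^j$ is the inner automorphism by the inverse of the last
entry of $\rho^j(g)$. For $1\le j\le k$ that entry is $g_j^{-1}g_{j-1}$,
where $g_0=1$. These $k$ words generate the free group on
$g_1,\dots,g_k$.
\end{proof}

\section{Proofs of the theorems}

\subsection{The leading term of the defect}
We prove Theorem \ref{th:main}. Since $\dv\xi=0$, the hypothesis gives
$\dv D=d(\dv F)=0$. Let $H_2$ be the part of $D$ quadratic in $p$, and
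write $\p_pH_2=v\cdot p$ with $v\in V$. In the enveloping algebra,
$v\cdot p$ equals $vp$ plus words ending in a letter other than $p$. The
summands of $\dv D$ belonging to the variables $x_i$ are $O(p^2)$.
Therefore the part of $\dv D$ linear in $p$ is $\tr(pv)$. A cyclic word
with a single $p$ has a unique representative starting with $p$, so
$v=0$. This shows $k\ge2$.

Next, $dD=-d\xi\in\ft_{n+2}$. Denote its variables by
$p,q,x_1,\dots,x_n$. Then
$$dD=D(q,x_1,\dots)-D(p+q,x_1,\dots)+D(p,q+x_1,\dots)+\cdots,$$
where each omitted term has the form $\pm D(p,q,\dots)$. Since $D$ is
normalized and $O(p^{k+1})$, the omitted terms have order at least $k+2$
in $p,q$. Thus $dD$ has order at least $k+1$, and its part of that
degree is
$$H(q)-H(p+q)+H(p).$$
By Lemma \ref{lem:lead} this lies in $\fb$, which is \eqref{eq:lin}.
Proposition \ref{prop:inner} completes the proof. \qed

\subsection{Free labels}
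We now prove Theorem \ref{th:free}. The tree $F$ is normalized, and
$dF=F(x)-F(p+x)+F(p)$.

\begin{lemma}\label{lem:labels}
The defect $D$ is a finite combination of trees with $r+1$ legs, of the
form $g\cdot p$ or $g\cdot x$, whose labels are free.
\end{lemma}
\begin{proof}
This is clear for $dF$. The element $\lambda_p(dF)$ is a combination of
multilinear Lie monomials in $\gamma_1\cdot x,\dots,\gamma_r\cdot x$,
where the $\gamma_i$ are the labels of a term of $F$ relative to one of
its legs. Hence $\xi$ is a combination of multilinear brackets of the
trees $\la p,\gamma_i\cdot x\ra$.

The bracket of two labelled trees is a sum over pairs of legs. In each
summand one translates both trees so that the chosen legs have label
$1$, and merges these legs. By induction, a bracket of the
$\la p,\gamma_i\cdot x\ra$ with $i\in I$ is a sum of trees with $|I|+1$
legs, whose relative labels generate the same group as the
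$\gamma_i$, $i\in I$.
\end{proof}

Suppose $F\ne0$. If $D\ne0$, let $H$ be as in Theorem \ref{th:main}. If
$D=0$, then $dF\in\ft_2$, which means that $H=F(p)$ solves
\eqref{eq:lin} with $k=r$. In both cases $k\ge2$, and $h\ne0$ is fixed
by all inner automorphisms.

Let $V_1\subset V$ be the subalgebra generated, without completion, by
the elements $g\cdot x$, $g\in\Pi$. The Magnus expansion is injective on
tensor powers of $\K[\Pi]$. Hence the subspaces $V_1g$, $g\in\Pi$, are
linearly independent, and likewise for their tensor products. Each
$V_1g$ is a subcoalgebra, and
$$V_1g\ V_1g'\subset V_1gg',\qquad S(V_1g)=V_1g^{-1}.$$
Consequently an inner automorphism maps the component
$V_1g_1\otimes\dots\otimes V_1g_k$ to the component indexed by the
conjugate tuple \eqref{eq:inner}.

By Lemma \ref{lem:labels}, $h$ has finitely many non-zero components.
Each is indexed by the relative labels $(g_1,\dots,g_k)$ of the $k+1$
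legs $g\cdot p$ of a freely labelled tree. These elements form part of a
basis of a free group. Since $k\ge2$, their conjugates by the powers of
$g_1$ are infinitely many distinct tuples. By invariance, $h$ has a
non-zero component at each of them, a contradiction. \qed

\begin{remark}
Theorem \ref{th:main} stops short of the Conjecture because invariant
tensors exist. For any Lie element $a$, a distribution supported on the
tuples $(e^{s_1a},\dots,e^{s_ka})$ is fixed by all inner automorphisms,
and we do not claim that such distributions exhaust the invariants. One
expects the next order of the equation $\dv D=0$ to say that the formal
loop $e^a$ has no self-intersections. On the sphere with three holes,
all essential simple loops are parallel to the boundary. We have not
been able to turn this picture into a proof.
\end{remark}

\end{document}
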